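\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notations}{Notations}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\view}[1]{\ulcorner #1\urcorner}
\newcommand{\sm}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Positions determine finite innocent strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Game semantics, Relational model, Injectivity}

\begin{abstract}
A position of an innocent strategy is what remains of one of its plays when the order of the moves is forgotten. We show that a finite innocent strategy, total or not, is the only innocent strategy with its set of positions. This settles a problem left open by Blondeau-Patissier and Clairambault. It follows that the relational model over a one-point base type is complete for the simply typed $\lambda$-calculus with an undefined constant. We also show that totality cannot replace finiteness, even if the base type is given any fixed finite number of points.
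\end{abstract}

\maketitle

Friedman's completeness theorem \cite{Friedman} for the simply typed $\lambda$-calculus needs an infinite base set: over a finite one, the full type structure is finite at every type, so it identifies some Church numerals. This obstruction disappears in the relational model, where a single point at the base type generates infinitely many points at the type $o\to o$. Such points record how many times each argument is called, and nothing else. How much of a program can be recovered from these numbers?

Game semantics gives the question a concrete form. In the games of Hyland and Ong \cite{HO}, a program is an \emph{innocent strategy}, and its executions are sequences of moves linked by pointers. If one keeps the pointers and forgets the order of the moves, one obtains a tree, called a \emph{position}. Positions are the points of the relational model over a one-point base type \cite{Boudes,BC}. Melli\`es \cite{Mellies} proved that innocent strategies are determined by their positions in asynchronous games, where repeated moves carry explicit copy indices. Tsukada and Ong \cite{TO} obtained an injective collapse into the relational model by giving infinitely many points to the base type; these serve as colours that tie each move to the answer it triggers. With neither indices nor colours, that link is lost.

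Blondeau-Patissier and Clairambault \cite{BC} asked whether innocent strategies are nevertheless determined by their bare positions, a property they call \emph{positional injectivity}. They obtained three results:
\begin{itemize}
\item the property holds for strategies that are both finite and total;
\item it fails when both assumptions are dropped;
\item two finite strategies with the same positions have the same P-views of maximal length.
\end{itemize}
They left open the case of finite partial strategies. These are the compact elements of the game model, and at simple types they are the finite B\"ohm trees. To our knowledge, the case of total infinite strategies was not settled either.

We settle both cases.
\begin{itemize}
\item If $\sigma$ is a finite innocent strategy and $\tau$ is any innocent strategy with the same positions, then $\sigma=\tau$. It is even enough that $\sigma$ has no infinite P-view (Theorem~\ref{thm:main}).
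\item For every finite set of colours, in particular for a single colour, there are two different total innocent strategies with the same coloured positions (Theorem~\ref{thm:total}). So the infinite base set of \cite{TO} cannot be replaced by a finite one.
\end{itemize}

Our starting point is the idea with which de Carvalho \cite{CarvalhoCSL,Carvalho} inverted the Taylor expansion of proof-nets: copy the parts of an object a \emph{heterogeneous} number of times, using different powers of an integer $k$, and read the object back from digits. This idea also underlies the total case in \cite{BC}. In \cite{Carvalho} it yields points of a proof-net that no other proof-net contains together. For partial strategies nothing of the kind is available: all the positions of $\sigma$ may be positions of a strategy that does not even extend $\sigma$ (Proposition~\ref{prop:order}). We get around this by choosing the exponents. The exponent attached to a subterm is a numerical code of that subterm. Convexity of the exponential then shows that another strategy can reach the resulting position only if it has a larger code. The outcome is an inversion formula
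\[
\#\sigma=\max\{W(p);\ p\text{ is a position of }\sigma\},
\]
where $W$ is an explicit function that does not depend on $\sigma$, and $\#\sigma$ is an integer whose binary digits describe $\sigma$ (Theorem~\ref{thm:inversion}).

Section~\ref{sec:syntax} recalls arenas, strategies and positions. In Section~\ref{sec:exp}, plays are replaced by trees called expansions. Section~\ref{sec:rebuild} proves the inversion formula and positional injectivity. Section~\ref{sec:rel} draws the consequence for the relational model (Corollary~\ref{cor:lambda}) and constructs the total counterexamples.

\begin{notations}
Trees are rooted and unordered. The root has depth $0$, and each node counts among its own ancestors. We write $|F|$ for the cardinality of a set $F$, $|u|$ for the length of a word $u$, $\varepsilon$ for the empty word and $u^\omega$ for the infinite word $uuu\cdots$. The set of finite multisets of elements of $Y$ is $\mathcal M_{\mathrm{fin}}(Y)$.
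\end{notations}

\section{Syntax}\label{sec:syntax}

\subsection{Arenas and strategies}

We work in the setting of \cite{BC}. As usual \cite{HO}, an innocent strategy is presented by its P-views. By determinism, a P-view of a given strategy is identified by its sequence of Opponent moves, and we take this as the definition.

\begin{defi}
An \emph{arena} is a forest, possibly infinite, whose nodes have finite depth. Its nodes are called \emph{moves}. Those of even depth are \emph{O-moves} and those of odd depth are \emph{P-moves}.
\end{defi}

\begin{defi}
An \emph{innocent strategy} $\sigma$ on an arena $A$, or simply a \emph{strategy}, consists of
\begin{itemize}
\item a set $\dom(\sigma)$ of non-empty finite sequences of O-moves, called \emph{addresses}, which is closed under non-empty prefixes;
\item for each address $u=b_1\cdots b_n$, a P-move $m_\sigma(u)$ and an integer $j_\sigma(u)\in\{1,\dots,n\}$.
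\end{itemize}
We require that $b_1$ is a root, that $m_\sigma(u)$ is a child of $b_{j_\sigma(u)}$, and that $b$ is a child of $m_\sigma(u)$ whenever $ub\in\dom(\sigma)$.

The strategy is \emph{finite} if $\dom(\sigma)$ is finite. It is \emph{well-founded} if no infinite sequence has all its non-empty finite prefixes in $\dom(\sigma)$. It is \emph{total} if $\dom(\sigma)$ contains every root, and contains $ub$ for every $u\in\dom(\sigma)$ and every child $b$ of $m_\sigma(u)$.
\end{defi}

Thus $m_\sigma(u)$ is the answer of Player at the address $u$, and $j_\sigma(u)$ says where this answer points.

Consider the simply typed $\lambda$-calculus with one base type $o$ and a constant $\bot:o$. The arena of the type $A_1\to\dots\to A_r\to o$ is the tree whose immediate subtrees are the arenas of $A_1,\dots,A_r$. A \emph{long normal form} is a term $\lambda\vec x.\bot$, or a term $\lambda\vec x.\,y\,M_1\cdots M_r$ whose body has type $o$ and whose arguments $M_i$ are long normal forms. The closed long normal forms of a type correspond bijectively to the finite strategies on its arena. The addresses locate the nested long normal forms of the second kind, $m_\sigma$ gives the move of the head variable, and $j_\sigma$ gives the block of abstractions that binds it.

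\begin{exa}\label{ex:K}
The arena of $((o\to o)\to o)\to o$ is a chain of four moves $r,a,b,a'$. The Kierstead terms
\[
K=\lambda f.\,f(\lambda x.\,f(\lambda y.\,x)),\qquad K'=\lambda f.\,f(\lambda x.\,f(\lambda y.\,y))
\]
both have the addresses $r$, $rb$, $rbb$, with answers $a$, $a$, $a'$. They differ only in that $j_K(rbb)=2$ and $j_{K'}(rbb)=3$.
\end{exa}

\subsection{Plays and positions}

A \emph{play} is a non-empty finite sequence of moves, alternately O-moves and P-moves, in which the first move is a root and every other move points to an earlier occurrence of its parent.\footnote{These are the \emph{well-opened} plays of \cite{BC}, the only ones used there to define positions. As in \cite{BC}, no visibility condition is imposed on Opponent.} Its \emph{P-view} is given by the following clauses, in which pointers are kept:
\begin{itemize}
\item $\view{b}=b$;
\item $\view{sa}=\view{s}a$ if the P-move $a$ points into $\view{s}$; otherwise $\view{sa}$ is undefined;
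\item $\view{sas'b}=\view{sa}b$ if the O-move $b$ points to the displayed occurrence of $a$.
\end{itemize}
An address $b_1\cdots b_n$ of $\sigma$ determines the P-view $b_1a_1\cdots b_na_n$ in which $a_i=m_\sigma(b_1\cdots b_i)$ points to $b_{j_\sigma(b_1\cdots b_i)}$ and $b_{i+1}$ points to $a_i$. A \emph{play of $\sigma$} is a play of even length such that the P-view of each non-empty prefix of even length is defined and is the P-view of an address of $\sigma$.

\begin{defi}
A \emph{configuration} is a finite tree labelled by moves, in such a way that the root is labelled by a root and the label of a child is a child of the label of its parent. Its nodes are \emph{O-nodes} or \emph{P-nodes} according to their labels. A \emph{position} is an isomorphism class of configurations.

The configuration of a play has the occurrences of moves as nodes and the pointers as edges. We denote by $\Pos(\sigma)$ the set of positions of the plays of $\sigma$.
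\end{defi}

\section{Expansions}\label{sec:exp}

A play of $\sigma$ visits some addresses of $\sigma$, possibly several times each. Expansions record these visits without ordering them. They are the expansions of \cite{BC} in another notation, and they have here the role that the terms of the Taylor expansion have in \cite{Carvalho}.

\begin{defi}
An \emph{expansion} of $\sigma$ is a finite non-empty tree $E$ labelled by O-moves such that, for each node $x$, the sequence $\ad(x)$ of labels from the root to $x$ belongs to $\dom(\sigma)$. The \emph{binder} $\bd(x)$ of $x$ is its ancestor of depth $j_\sigma(\ad(x))-1$.

The configuration $\Conf(E)$ has two nodes for each node $x$ of $E$:
\begin{itemize}
\item an O-node $x^-$, labelled as $x$; if $x$ has a parent $y$, then the parent of $x^-$ is $y^+$;
\item a P-node $x^+$, labelled by $m_\sigma(\ad(x))$, whose parent is $\bd(x)^-$.
\end{itemize}
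\end{defi}

The configuration does not remember which P-node is paired with which O-node. This is the information that we have to do without.

\begin{lem}\label{lem:exp}
The set $\Pos(\sigma)$ consists of the isomorphism classes of the configurations $\Conf(E)$, where $E$ is an expansion of $\sigma$.
\end{lem}

\begin{proof}
Cut a play of $\sigma$ into consecutive pairs $x=x^-x^+$. Declare that $y$ is the parent of $x$ when $x^-$ points to $y^+$. This gives a tree $E$ rooted in the first pair, which we label by the O-moves. By induction, the P-view of the prefix ending with $x^+$ is made of the pairs on the branch from the root to $x$. So $\ad(x)\in\dom(\sigma)$, the move $x^+$ is $m_\sigma(\ad(x))$, and it points to $\bd(x)^-$. Hence $E$ is an expansion and $\Conf(E)$ is the configuration of the play.

Conversely, list the nodes of an expansion $E$ with parents before children. Replace each node $x$ by $x^-x^+$ and take the edges of $\Conf(E)$ as pointers. All pointers go backwards, so this is a play. Each $x^+$ points into the branch leading to $x$. By the same induction, the P-view of the prefix ending with $x^+$ is defined and is the P-view of $\ad(x)$.
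\end{proof}

In particular, only the empty strategy has no position.

\begin{defi}
A \emph{finite part} of an arena is a finite set $B$ of moves that is closed under parents and contains exactly one root. The \emph{restriction} $\sigma|_B$ is the strategy on $B$ obtained by keeping the addresses whose P-views have all their moves in $B$.
\end{defi}

\begin{fact}\label{fact:restr}
Let $\sigma$ be a strategy.
\begin{enumerate}
\item $\Pos(\sigma|_B)$ is the set of positions of $\sigma$ all of whose labels are in $B$.
\item If $\sigma$ is well-founded, then $\sigma|_B$ is finite.
\item $\sigma$ is determined by its restrictions to finite parts.
\end{enumerate}
\end{fact}

\begin{proof}
The expansions of $\sigma|_B$ are the expansions $E$ of $\sigma$ such that $\Conf(E)$ is labelled in $B$, which gives (1). Item (2) is K\"onig's lemma. Item (3) holds because the moves of a P-view form a finite part.
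\end{proof}

\section{Rebuilding the strategy}\label{sec:rebuild}

To obtain an informative position, one has to decide how many times Opponent repeats each move. Several choices occur in the literature.
\begin{itemize}
\item The experiments of \cite{Tortora,CT} take the same number $k$ of copies of every box of a proof-net.
\item The $k$-heterogeneous experiments of \cite{Carvalho} take $k^j$ copies, with a different $j$ for each occurrence of a box. A digit in base $k$ of a cardinality then singles out the contribution of one occurrence. Which exponent goes to which occurrence is immaterial.
\item In \cite{BC}, this idea is carried over to total finite strategies. There, one can see on a position whether Opponent has tried every move that has an answer, since all moves have one.
\end{itemize}
For a partial strategy, an O-move can be missing from a position either because it has no answer or because Opponent did not play it. So a position that explores all of $\sigma$ may also come from an incomplete exploration of another strategy. We do not try to exclude this. Instead, we show that it can only happen in one direction. There are three steps.
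\begin{enumerate}
\item We reduce pointers to labels by tagging O-moves with bits, and we code the resulting tree by a sum of distinct powers of $2$.
\item We give each position a weight, and show that the code of a strategy bounds the weights of all its positions.
\item We show that the bound is attained when the numbers of copies are the summands of the code.
\end{enumerate}

In Subsections~\ref{sub:code}--\ref{sub:het}, $A$ is a finite arena with a single root $r$. We set $N=2|A|$ and $k=2^N$. We fix a bijection between $A\times\{0,1\}$ and $\{0,\dots,N-1\}$, and we identify each pair with its number, which we call an \emph{index}.

\subsection{The code of a strategy}\label{sub:code}

The following definition amounts to evaluating each argument twice, with two different marks on its bound variables.\footnote{Turning higher-order terms into first-order trees is a classical device, see Statman \cite{Statman}. That a pointer can be detected by replaying its target is observed in \cite{BC}. The code below is a variant of Ackermann's coding of hereditarily finite sets \cite{Ackermann}.}

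\begin{defi}
A \emph{tagged address} of $\sigma$ is a sequence of indices $v=(b_1,\delta_1)\cdots(b_n,\delta_n)$ such that $u=b_1\cdots b_n\in\dom(\sigma)$ and $\delta_1=0$. Its \emph{label} is the index
\[
\ell_\sigma(v)=(m_\sigma(u),\delta_{j_\sigma(u)}).
\]
We denote by $I_\sigma(v)$ the set of indices $i$ such that $vi$ is a tagged address of $\sigma$.
\end{defi}

\begin{exa}
In Example~\ref{ex:K}, the tagged address $(r,0)(b,\delta)(b,\delta')$ has label $(a',\delta)$ in $K$ and label $(a',\delta')$ in $K'$.
\end{exa}

\begin{defi}
Let $\sigma$ be finite and non-empty. Starting from the longest tagged addresses, we define positive integers $\kappa_\sigma(v)$ by
\begin{equation}\label{eq:code}
\kappa_\sigma(v)=2^{\ell_\sigma(v)}+\sum_{i\in I_\sigma(v)}2^i\,k^{\kappa_\sigma(vi)}.
\end{equation}
The \emph{code} of $\sigma$ is $\#\sigma=\kappa_\sigma((r,0))$.
\end{defi}

\begin{lem}\label{lem:code}
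A finite non-empty strategy on $A$ is determined by its code.
\end{lem}

\begin{proof}
The summands of \eqref{eq:code} are powers of $2$. The first has exponent $\ell_\sigma(v)<N$. The others have exponents $N\kappa_\sigma(vi)+i\geq N$, which are pairwise different modulo $N$. So \eqref{eq:code} is the binary expansion of $\kappa_\sigma(v)$. Dividing the exponents by $N$ recovers $\ell_\sigma(v)$, the set $I_\sigma(v)$ and the integers $\kappa_\sigma(vi)$. By iteration, $\#\sigma$ determines all the tagged addresses and their labels, hence $\dom(\sigma)$ and $m_\sigma$.

It remains to find $j_\sigma(u)$. For $2\leq j\leq|u|$, tag the $j$-th move of $u$ with $1$ and the others with $0$. The label of this tagged address has second component $1$ exactly when $j=j_\sigma(u)$. If this happens for no such $j$, then $j_\sigma(u)=1$.
\end{proof}

\subsection{The weight of a position}

\begin{defi}
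For an index $i$ and an integer $d\geq1$, we set
\[
w_i(d)=\min\{2^ik^s-ds;\ s\text{ is a positive integer}\}.
\]
\end{defi}

The minimum exists because the expression tends to infinity with $s$. Up to sign, $w_i$ is the discrete Legendre transform of $s\mapsto2^ik^s$.

\begin{fact}\label{fact:legendre}
For all positive integers $d$ and $s$, we have $2^ik^s\geq w_i(d)+ds$, with equality if $d=2^ik^s$.
\end{fact}

\begin{proof}
The inequality holds by definition. Let $d=2^ik^s$. Since $k\geq2$, we have $k^t\geq1+t$ for every integer $t$, positive or not. So, for every $s'\geq1$,
\[
2^ik^{s'}-ds'=d(k^{s'-s}-s')\geq d(1-s)=2^ik^s-ds,
\]
and the minimum is attained at $s$.
\end{proof}

\begin{defi}
A \emph{tagging} $\delta$ of a configuration $C$ gives a tag in $\{0,1\}$ to each O-node, the root having tag $0$. Each P-node inherits the tag of its parent. The \emph{index} $\ind(e)$ of a node $e$ is the pair of its move and its tag.

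A \emph{fork} at a P-node $e$ is a non-empty set $F$ consisting of all the children of $e$ that have some given index, written $\ind(F)$. We set
\[
W(C,\delta)=\sum_{e\text{ P-node}}2^{\ind(e)}+\sum_{F\text{ fork}}w_{\ind(F)}(|F|).
\]
The \emph{weight} $W(p)$ of the position $p$ of $C$ is the maximum of $W(C,\delta)$ over all taggings $\delta$.
\end{defi}

This definition is invariant under isomorphism and mentions no strategy.\footnote{Maximizing an additive weight over the positions of a term is a form of evaluation in a tropical weighted relational model; see \cite{LMMP,BP}. We use no result about these models.}

\begin{prop}\label{prop:upper}
Let $\sigma$ be finite and non-empty. For every $p\in\Pos(\sigma)$, we have $W(p)\leq\#\sigma$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:exp}, $p$ is the class of $\Conf(E)$ for some expansion $E$ of $\sigma$. Let $\delta$ be any tagging of $\Conf(E)$. For a node $x$ of $E$, let $v(x)$ be the sequence of the indices $\ind(y^-)$, where $y$ runs along the branch from the root to $x$. It is a tagged address of $\sigma$, and we write $\kappa(x)=\kappa_\sigma(v(x))$. As the parent of $x^+$ is $\bd(x)^-$, we have $\ind(x^+)=\ell_\sigma(v(x))$.

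The forks at $x^+$ partition the set of nodes $y^-$ such that $y$ is a child of $x$. Their indices are distinct elements of $I_\sigma(v(x))$. If $F$ is such a fork, then all the $y$ with $y^-\in F$ have the same tagged address $v(x)\,\ind(F)$, hence the same value $\kappa(y)$. Call this value $s_F$. Then
\begin{align}
\kappa(x)&\geq2^{\ind(x^+)}+\sum_{F\text{ fork at }x^+}2^{\ind(F)}k^{s_F}\label{eq:drop}\\
&\geq2^{\ind(x^+)}+\sum_{F\text{ fork at }x^+}\bigl(w_{\ind(F)}(|F|)+|F|\,s_F\bigr)\label{eq:convex}\\
&=2^{\ind(x^+)}+\sum_{F\text{ fork at }x^+}w_{\ind(F)}(|F|)+\sum_{y\text{ child of }x}\kappa(y).\notag
\end{align}
Inequality \eqref{eq:drop} is obtained from \eqref{eq:code} by dropping the indices that Opponent does not play at $x^+$. Inequality \eqref{eq:convex} is Fact~\ref{fact:legendre}.

Now sum over all the nodes $x$ of $E$. For each node $y$ other than the root, $\kappa(y)$ occurs once on each side. After cancellation we are left with $\#\sigma\geq W(\Conf(E),\delta)$.
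\end{proof}

\subsection{The heterogeneous expansion}\label{sub:het}

\begin{defi}
Let $\sigma$ be finite and non-empty. We build a tree $E_\sigma$ labelled by indices, starting from a root labelled by $(r,0)$. A node whose branch reads the tagged address $v$ receives, for each $i\in I_\sigma(v)$, exactly
\[
2^i\,k^{\kappa_\sigma(vi)}
\]
children labelled by $i$. The tree is finite because $\sigma$ is. The first components of the labels make it an expansion of $\sigma$, and the second components give a tagging $\delta_\sigma$ of $\Conf(E_\sigma)$. We denote by $p_\sigma$ the position of $\Conf(E_\sigma)$.
\end{defi}

So two forks have the same cardinality exactly when they have the same index and lead to subtrees with the same code.

\begin{prop}\label{prop:attained}
We have $W(p_\sigma)=\#\sigma$.
\end{prop}

\begin{proof}
Follow the proof of Proposition~\ref{prop:upper} with $E_\sigma$ and $\delta_\sigma$. At each $x^+$ there is a fork for every index in $I_\sigma(v(x))$, so \eqref{eq:drop} is an equality. Each fork satisfies $|F|=2^{\ind(F)}k^{s_F}$, so \eqref{eq:convex} is an equality by Fact~\ref{fact:legendre}. Hence $W(\Conf(E_\sigma),\delta_\sigma)=\#\sigma$. By Proposition~\ref{prop:upper}, no other tagging gives more.
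\end{proof}

\begin{exa}
The arena of $(o\to o)\to o$ is a chain $r,a,b$, so $k=64$. Number the pairs $(a,0)$, $(b,0)$, $(b,1)$ by $0$, $1$, $2$. Then $\lambda f.f\bot$ has code $1$, and $\lambda f.f(f\bot)$ has code $1+2\cdot64+4\cdot64=385$. The term $\sigma=\lambda f.f(f(f\bot))$ has code $1+D$ with $D=6\cdot64^{385}$.

In $E_\sigma$, the root has $D$ children, each of which has $384$ children. The P-nodes contribute $1+385D$ to the weight, the two upper forks contribute $D(1-385)$ together, and the other forks contribute $0$. The total is indeed $1+D$.
\end{exa}

\subsection{Characterizing a strategy by its positions}

\begin{thm}\label{thm:inversion}
Let $A$ be a finite arena with a single root and let $\sigma$ be a non-empty strategy on $A$. Then
\[
\sup\{W(p);\ p\in\Pos(\sigma)\}=
\begin{cases}\#\sigma&\text{if $\sigma$ is finite,}\\ \infty&\text{otherwise.}\end{cases}
\]
Moreover, two finite non-empty strategies $\sigma$ and $\tau$ on $A$ are equal as soon as $p_\sigma\in\Pos(\tau)$ and $p_\tau\in\Pos(\sigma)$.
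\end{thm}

\begin{proof}
The finite case follows from Propositions~\ref{prop:upper} and~\ref{prop:attained}. Suppose that $\sigma$ is infinite, and let $\sigma_n$ keep the addresses of length at most $n$, for $n\geq1$. Since $A$ is finite, these strategies are finite and pairwise different. By Lemma~\ref{lem:code}, their codes are unbounded. We conclude because $p_{\sigma_n}\in\Pos(\sigma)$ and $W(p_{\sigma_n})=\#\sigma_n$.

Finally, $p_\sigma\in\Pos(\tau)$ gives $\#\sigma=W(p_\sigma)\leq\#\tau$. If also $p_\tau\in\Pos(\sigma)$, the codes are equal and Lemma~\ref{lem:code} applies.
\end{proof}

We can now answer the question of \cite{BC}. The arena is arbitrary, and nothing is assumed about the second strategy.

\begin{thm}\label{thm:main}
Let $\sigma$ and $\tau$ be innocent strategies on the same arena. Assume that $\sigma$ is finite, or more generally well-founded. If $\Pos(\sigma)=\Pos(\tau)$, then $\sigma=\tau$.
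\end{thm}

\begin{proof}
Let $B$ be a finite part of the arena. By Fact~\ref{fact:restr}, $\sigma|_B$ is finite and $\Pos(\sigma|_B)=\Pos(\tau|_B)$. If this set is empty, both restrictions are empty. Otherwise, Theorem~\ref{thm:inversion} on the arena $B$ shows that $\tau|_B$ is finite and has the same code as $\sigma|_B$, so the two are equal by Lemma~\ref{lem:code}. As $B$ is arbitrary, $\sigma=\tau$.
\end{proof}

The proof uses both inclusions between $\Pos(\sigma)$ and $\Pos(\tau)$. One could hope that a single inclusion forces $\tau$ to extend $\sigma$, but this is false.

\begin{prop}\label{prop:order}
There are finite strategies $\sigma$ and $\tau$ such that $\Pos(\sigma)\subseteq\Pos(\tau)$ and $\dom(\sigma)\not\subseteq\dom(\tau)$.
\end{prop}

\begin{proof}
Take the type $(o\to o\to o)\to o$, and call $L$ and $R$ the two children of its only P-move. Omitting the root from addresses, let
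\[
\dom(\sigma)=\{\varepsilon,R,RL\},\qquad\dom(\tau)=\{\varepsilon,R,L,LR,LRL\}.
\]
All the P-nodes of a configuration are children of the root. So the position of an expansion is given by the multiset of the \emph{degrees} of its nodes, a degree being the pair of the numbers of $L$-children and of $R$-children.

In an expansion of $\sigma$, the root has degree $(0,n)$, its children have degrees $(d_1,0),\dots,(d_n,0)$, and there are $d_1+\dots+d_n$ further leaves. If all the $d_i$ are $0$, this is an expansion of $\tau$. Otherwise, say $d_1>0$. Take a root of degree $(d_1,0)$. Give one of its children the degree $(0,n)$, and give the children of that node the degrees $(0,0),(d_2,0),\dots,(d_n,0)$. Let all the other nodes be leaves. This is an expansion of $\tau$ with the same multiset of degrees.
\end{proof}

\section{Relational semantics}\label{sec:rel}

\subsection{Finite strategies}

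Let $X$ be a non-empty set. The relational model over $X$ interprets types by
\[
\sm{o}_X=X,\qquad\sm{A\to B}_X=\mathcal M_{\mathrm{fin}}(\sm{A}_X)\times\sm{B}_X,
\]
and a closed term $M:A$ by a subset $\sm{M}_X$ of $\sm{A}_X$, with $\sm{\bot}_X=\emptyset$. It is a cartesian closed category, so the interpretation is invariant under $\beta\eta$-conversion.

\begin{defi}
A \emph{coloured expansion} is an expansion $E$ in which each node $x$ has a \emph{colour} in $X$. In $\Conf(E)$, both $x^-$ and $x^+$ carry this colour. We denote by $\Pos_X(\sigma)$ the set of isomorphism classes of the coloured configurations obtained in this way from $\sigma$.
\end{defi}

An element of $\sm{A_1\to\dots\to A_r\to o}_X$ consists of a colour and, for each $i$, a finite multiset of elements of $\sm{A_i}_X$. By induction, it is the same thing as a coloured configuration up to isomorphism. The next fact is known \cite{Boudes,TO,BC}; we recall the reason.

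\begin{fact}\label{fact:rel}
If $M$ is a closed long normal form and $\sigma$ is its strategy, then $\sm{M}_X=\Pos_X(\sigma)$.
\end{fact}

\begin{proof}
The interpretation of a term is the set of its non-idempotent intersection typings \cite{CarvalhoTime}. For long normal forms, there is no rule for $\bot$, an abstraction moves the multiset of its variable from the context to the type, and the remaining rule is
\[
\frac{\Gamma_{i,l}\vdash M_i:\alpha_{i,l}\qquad(1\leq i\leq r,\ 1\leq l\leq d_i)}
{y:[([\alpha_{1,l}]_l,\dots,[\alpha_{r,l}]_l,q)]+\sum_{i,l}\Gamma_{i,l}\ \vdash\ y\,M_1\cdots M_r:q}
\]
with $q\in X$ and $d_1,\dots,d_r\geq0$. So a derivation is a coloured expansion, with a node $x$ of colour $q$ for each use of this rule. The element added to the multiset of $y$ is the subtree of the configuration at $x^+$, and the abstraction of $y$ places it below $\bd(x)^-$.
\end{proof}

Forgetting colours maps $\Pos_X(\sigma)$ onto $\Pos(\sigma)$. Hence Theorem~\ref{thm:main} also holds with $\Pos_X$ in place of $\Pos$.

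\begin{cor}\label{cor:lambda}
Let $X$ be any non-empty set, for instance a singleton. Two closed simply typed terms with $\bot$, of the same type, have the same relational interpretation over $X$ if and only if they are $\beta\eta$-convertible.
\end{cor}

\begin{proof}
Each term is convertible to a long normal form, which has the same interpretation. By Fact~\ref{fact:rel} and Theorem~\ref{thm:main}, long normal forms with the same interpretation have the same strategy, so they are equal.
\end{proof}

For terms without $\bot$, this follows from \cite{BC}.

\subsection{Infinite total strategies}

In this subsection $X$ is finite, of cardinality $n\geq1$. We work at the type
\[
C=(o\to o\to o\to o)\to(o\to o)\to(o\to o)\to o,
\]
which does not depend on $n$. Its three P-moves are written $c,f,g$, and the three children of $c$ are written $L,R,S$. A total strategy on this arena is an infinite term built from a ternary symbol $c$ and two unary symbols $f$ and $g$. It is \emph{regular} if it has finitely many different subterms. We identify infinite words over $\{f,g\}$ with terms without $c$.

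\begin{defi}
A \emph{decorated tree} is a finite tree in which each node has a symbol in $\{c,f,g\}$ and a colour in $X$, and each edge has a \emph{direction}. The direction is $L$, $R$ or $S$ below $c$, and there is a single direction below $f$ and below $g$. The \emph{address} of a node is here the word of directions leading to it. A decorated tree \emph{fits} a term $t$ if each node has the symbol that $t$ has at the same address.

The \emph{tile} of a node consists of its symbol, its colour, and the multiset of the pairs (direction, colour) of its children. Two decorated trees are \emph{equivalent} if they have the same root colour and the same multiset of tiles.
\end{defi}

The coloured expansions of $t$ are the decorated trees that fit $t$. In this arena, all the P-nodes of a configuration are children of the root, and the subtree at $x^+$ is the tile of $x$. So equivalent trees give the same coloured position.

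We shall rearrange trees by the surgery familiar from proofs of Parikh's theorem \cite{Parikh}. Let $x$ be a proper ancestor of $y$, both of colour $q$. The \emph{loop} from $x$ to $y$ is the subtree at $x$, with a hole in place of the subtree at $y$; we say that it has colour $q$. To \emph{remove} it is to replace the subtree at $x$ by the subtree at $y$. To \emph{insert} it at a node $z$ of colour $q$ is to put the subtree at $z$ in the hole, and the result in the place of that subtree. A removal followed by an insertion, in the same tree or in another one, changes no tile and no root colour.

We first need two words that only a bounded number of trees have to tell apart. Set
\[
Z_0=(f^ng)^nf^\omega,\qquad Z_1=(f^ng)^\omega,\qquad h=n(n+1)+n.
\]
These words are different and have the same first $h$ letters. A decorated tree is \emph{short} if all its nodes have depth less than $h$, and \emph{long} otherwise. A short tree fits $Z_0$ if and only if it fits $Z_1$.

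\begin{lem}\label{lem:short}
Let $e\in\{0,1\}$ and let $T_1,\dots,T_m$ fit $Z_e$. There are trees $T'_1,\dots,T'_m$ fitting $Z_e$, with the same respective root colours and the same overall multiset of tiles, of which at most $n$ are long.
\end{lem}

\begin{proof}
Call a node a \emph{cut point} if its depth is at least $n(n+1)$ in the case $e=0$, and if its depth is a multiple of $n+1$ in the case $e=1$. The suffix of $Z_e$ starting at a cut point is always the same word, namely $f^\omega$ or $Z_1$ respectively. Therefore fitting $Z_e$ is preserved when a loop between two cut points is removed, and when it is inserted at a cut point of the same colour.

A long tree has a node of depth $h$, hence a branch with $n+1$ cut points. Two of them have the same colour, so the tree contains a loop between cut points.

Among the families that fit $Z_e$ and have the required root colours and tiles, choose one whose sequence of sizes is lexicographically greatest. This is possible because the total size is fixed. Suppose that more than $n$ of its trees are long. Then two of them, $T'_i$ and $T'_j$ with $i<j$, contain loops between cut points of the same colour. Move the loop of $T'_j$ to a cut point of this colour in $T'_i$. The sequence of sizes increases, a contradiction.
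\end{proof}

\begin{defi}
Let
\[
z=LR\,L^2R\cdots L^{2n}R,\qquad u_*=z^{4n}.
\]
A word of $\{L,R\}^*$ of length $|u_*|$ is divided into $4n$ \emph{segments} of length $|z|$, numbered from $1$. For $u\in\{L,R\}^*$ different from $u_*$, we define $\pi(u)\in\{0,1\}$ as follows:
\begin{itemize}
\item if $|u|\neq|u_*|$, then $\pi(u)=0$;
\item otherwise, $\pi(u)$ is the number, modulo $2$, of the last segment of $u$ that differs from $z$.
\end{itemize}
For $e\in\{0,1\}$, the term $t_e$ has the symbol $c$ at every address in $\{L,R\}^*$. Its subterm at the address $uS$ is $Z_{\pi(u)}$ if $u\neq u_*$, and $Z_e$ if $u=u_*$.
\end{defi}

The strategies $t_0$ and $t_1$ are total and regular. They differ in their subterm at $u_*S$ and nowhere else.

\begin{thm}\label{thm:total}
We have $\Pos_X(t_0)=\Pos_X(t_1)$. In particular, taking $n=1$, total innocent strategies are not determined by their positions.
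\end{thm}

\begin{proof}
Let $T$ fit $t_e$. We look for an equivalent tree that fits $t_{1-e}$.

\smallskip\noindent\emph{Step 1: few nodes matter.}
The nodes of $T$ with symbol $c$ form its \emph{trunk}, and the subtrees below the edges of direction $S$ are its \emph{side trees}. A trunk node is \emph{marked} if it carries a long side tree. Apply Lemma~\ref{lem:short} to the side trees placed where $t_e$ has $Z_0$, and then to those placed where $t_e$ has $Z_1$. We obtain an equivalent tree that fits $t_e$ and has at most $2n$ marked nodes.

Among all such trees, choose one with the fewest marked nodes of address $u_*$, and call it $T$ again. If it has none, then all its side trees at $u_*S$ are short, so it fits $t_{1-e}$ and we are done. Suppose, for a contradiction, that $x$ is a marked node of address $u_*$.

\smallskip\noindent\emph{Step 2: choice of a segment.}
For $0\leq j\leq4n$, let $x_j$ be the ancestor of $x$ of depth $j|z|$. Say that a marked node $y\neq x$ \emph{blocks} $j$ if the deepest common ancestor of $x$ and $y$ has depth at least $(j-1)|z|$ and less than $j|z|$. At most $2n-1$ values are blocked, and $2n$ elements of $\{1,\dots,4n\}$ are congruent to $e$ modulo $2$. Fix one of these, $j$, that is not blocked. Every marked node in the subtree at $x_{j-1}$ then lies in the subtree at $x_j$.

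\smallskip\noindent\emph{Step 3: exchange of two loops.}
The path from $x_{j-1}$ to $x_j$ reads $z$. Its factors $L^aR$ are delimited by $2n+1$ nodes, so three of these nodes, $y_1,y_2,y_3$ in order of depth, have the same colour. Let $z_1$ be the word read from $y_1$ to $y_2$, and $z_2$ the word read from $y_2$ to $y_3$. They begin with $L^aR$ and $L^bR$ respectively, where $a<b$. Hence $z_1z_2\neq z_2z_1$.

Remove the loop from $y_1$ to $y_2$ and insert it at $y_3$. The resulting tree $T'$ is equivalent to $T$. It has the same trunk nodes, each with the same side trees. The marked nodes outside the subtree at $x_j$ keep their addresses, by the choice of $j$. A marked node in that subtree had an address $u=z^js$. It now has the address $u'=z^{j-1}z's$, where $|z'|=|z|$ and $z'\neq z$. In particular $u'\neq u_*$. There are three cases:
\begin{itemize}
\item $|u|\neq|u_*|$: then $\pi(u')=0=\pi(u)$.
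\item $|u|=|u_*|$ and $u\neq u_*$: the last segment that differs from $z$ lies in $s$, for both $u$ and $u'$, so $\pi(u')=\pi(u)$.
\item $u=u_*$: the only segment of $u'$ that differs from $z$ is the $j$-th, so $\pi(u')=e$.
\end{itemize}
In each case, $t_e$ has the same subterm at $u'S$ as at $uS$. The unmarked trunk nodes carry only short side trees, which fit both $Z_0$ and $Z_1$. Hence $T'$ fits $t_e$. It has the same marked nodes as $T$, and fewer of them have address $u_*$. This contradicts the choice of $T$.
\end{proof}

We now drop the assumption that $X$ is finite.

\begin{cor}
For a non-empty set $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is infinite;
\item on every arena, $\Pos_X$ is injective on innocent strategies;
\item $\Pos_X$ is injective on the total regular strategies of type $C$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:total}. That (1) implies (2) is the argument of \cite{TO}. Given an address of $\sigma$, take the expansion consisting of a single branch with this address, and give its nodes different colours. In its configuration, the colours determine the pairing of $x^-$ with $x^+$. The pairing in turn determines the branch, the answers and the binders. So any strategy with this coloured position has the same P-view at this address.
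\end{proof}

\section*{Conclusion}

Of the two assumptions in the positional injectivity theorem of \cite{BC}, totality can be removed, and finiteness can be weakened to well-foundedness but cannot be removed. A finite strategy is read from the digits of a single integer, the greatest weight of its positions. For infinite strategies, no finite number of colours suffices, even for total regular terms over three first-order symbols.

Two questions remain. The size of $p_\sigma$ is a tower of exponentials whose height grows with the length of the addresses of $\sigma$, and we do not know how small a position separating two given finite strategies can be. Also, Proposition~\ref{prop:order} and Theorem~\ref{thm:main} show that inclusion of positions is a partial order on finite strategies that strictly contains the usual one. We have no syntactic description of it.

\end{document}
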